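\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\def \r{\mathbb R}
\def \ER{\exists\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\newtheorem{conjecture}[problem]{Conjecture}

\title[Cables and struts in higher dimensions]{The combinatorics of cables and struts in dimensions three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We study which graphs with prescribed cables, struts and bars have an infinitesimally rigid realization in $\r^d$. For every fixed $d\ge 3$ we prove that this problem is complete for the existential theory of the reals. For generically globally rigid graphs we prove that it is governed by finitely many rooted minors and is solvable in polynomial time. We also show that every $12(d+1)^2$-connected graph with more than $2d^2$ cables and more than $2d^2$ struts has such a realization.
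\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let each edge of a graph be designated as a cable, a strut, or a bar. {\it Can the vertices be placed in $\r^d$ so that the resulting structure is rigid?} The aim of this paper is to determine, for $d\ge 3$, to what extent this question has a combinatorial answer.

\vspace{2mm}

\noindent{\bf Background.}
B.~Roth and W.~Whiteley~\cite{RW} proved that such a structure is infinitesimally rigid exactly when the underlying bar framework is infinitesimally rigid and has a self-stress that is positive on cables and negative on struts. This leads to two questions about the self-stresses of a graph: at which configurations they exist, and which signs they can take.

The first question was studied by N.L.~White and W.~Whiteley~\cite{WW}, and by F.~Doray, O.~Karpenkov and J.~Schepers~\cite{DKS}. Our starting point is the paper of O.~Karpenkov~\cite{Kar}, which gives meet-join conditions in the plane and points out how little is known in higher dimensions. Conditions in $\r^d$ were later found by O.~Karpenkov with C.~M\"uller~\cite{KM} and with B.~Schulze~\cite{KS}. G.~Panina~\cite{Pan} proved a universality theorem for the strata of special planar configurations. Here we treat the second question for generic configurations, where there are no incidences to exploit.

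\vspace{2mm}

\noindent{\bf Realizability of prescribed cables and struts.}
A labelled graph with an infinitesimally rigid realization is called {\it weakly rigid}. A.~Recski and O.~Shai~\cite{ReS} characterized weak rigidity on the line. T.~Jord\'an, A.~Recski and Z.~Szabadka~\cite{JRS} determined which graphs admit some weakly rigid labelling by cables and struts, and studied complete graphs and wheels in the plane. The characterization problem in higher dimensions is recorded as open by A.~Clay, T.~Jord\'an and S.H.~T\'oth~\cite{CJT}. The different problem of whether {\it every} generic realization is rigid is NP-hard already on the line~\cite{JJK}.

We show that for each $d\ge 3$ weak rigidity is as hard as solving an arbitrary system of real polynomial inequalities (Theorem~\ref{hard}). So it has no good characterization unless ${\rm NP}={\rm coNP}=\ER$. This is unrelated to the difficulty of recognizing rigid bar frameworks, since our graphs come with a certificate of their rigidity as bar frameworks.

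We then show that the difficulty disappears when the underlying graph is generically globally rigid, and in particular when it is $d(d+1)$-connected. For these graphs weak rigidity is characterized by finitely many minors (Theorem~\ref{finite}). When the connectivity is somewhat higher, it is enough to have sufficiently many cables and struts (Theorem~\ref{many}). A statement of this kind was conjectured for the plane in~\cite{JRS}.

\vspace{2mm}

\noindent{\bf Sources of the methods.}
The hardness proof uses the stresses of bipartite frameworks found by E.~Bolker and B.~Roth~\cite{BR}, and the projective statics of hinges~\cite{CW}, with forces represented by $2$-forms as in~\cite{Kar}. The positive results adapt the sequential construction of orthogonal representations by L.~Lov\'asz, M.~Saks and A.~Schrijver~\cite{LSS}, which was applied to stresses by R.~Connelly, S.~Gortler and L.~Theran~\cite{CGT2}. The use of transversality to pass from a minor to a graph is due to Y.~Colin de Verdi\`ere~\cite{CdV}. For signed graphs and for super stable tensegrities see~\cite{AHLH} and~\cite{OT}. That method alone produces a stress on a framework that may be very degenerate, and we have to show that it can be moved to a generic one.

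\vspace{2mm}

\noindent{\bf Organization of the paper.}
Section~1 contains the definitions and the statements. In Section~2 we introduce networks of bipartite cells and compute their self-stresses. In Section~3 we use them to encode polynomial inequalities and prove Theorem~\ref{hard}. In Section~4 we study anchored stresses. Theorems~\ref{finite} and~\ref{many} are proved in Section~5. Section~6 contains a conjecture and a problem.

\section{The problem and the results}

Throughout the paper $d\ge 3$ is fixed and $N=\binom{d+1}{2}$. Graphs are simple unless stated otherwise. We write $n$ for the number of vertices, and we assume $n\ge d+2$ whenever rigidity is discussed.

\subsection{Tensegrity graphs}

\begin{definition}
Let $G=(V,E)$ be a graph.
\begin{itemize}
\item A {\it tensegrity graph} $T$ on $G$ labels each edge as a {\it cable}, a {\it strut}, or a {\it bar}. If there are no bars, we call $T$ a {\it signed graph}. Cables have sign $+$ and struts have sign $-$.
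\item A {\it framework} $G(p)$ is given by a map $p:V\to\r^d$. It is {\it generic} if the coordinates of $p$ are algebraically independent over $\mathbb Q$.
\item A {\it self-stress} of $G(p)$ is a vector $\omega\in\r^E$ such that
$$
\sum_{w:\,vw\in E}\omega_{vw}(p_v-p_w)=0\qquad\hbox{for all }v\in V.
$$
\item A vector $\omega\in\r^E$ is {\it proper} for $T$ if it is strictly positive on cables and strictly negative on struts.
\end{itemize}
\end{definition}

Self-stresses are the linear dependencies among the rows of the rigidity matrix of $G(p)$. The framework $G(p)$ is {\it infinitesimally rigid} if this matrix has its largest possible rank $dn-N$. By~\cite[Theorem~5.2]{RW}, the following definition says that $T$ has an infinitesimally rigid realization as a tensegrity.

\begin{definition}
A tensegrity graph $T$ on $G$ is {\it weakly rigid in $\r^d$} if some infinitesimally rigid framework $G(p)$ has a proper self-stress.
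\end{definition}

Near such a configuration $p$ the rank is constant, so the space of self-stresses varies continuously. Hence $p$ can always be taken generic.

\begin{example}\label{simplex}
Place $b_0,\ldots,b_d$ at the vertices of a simplex and $z$ at its barycenter. The weights $\omega_{b_ib_j}=1$ and $\omega_{zb_i}=-(d+1)$ form a self-stress. So $K_{d+2}$ with struts $zb_i$ and cables $b_ib_j$ is weakly rigid.
\end{example}

\subsection{Globally rigid graphs}
For $\omega\in\mathbb C^E$ let $L(\omega)$ be the symmetric matrix of the quadratic form $\sum_{vw\in E}\omega_{vw}(x_v-x_w)^2$. Its kernel contains the constants. A real $\omega$ is a self-stress of $G(p)$ if and only if the kernel also contains the coordinate functions of $p$.

The graph $G$ is {\it globally rigid in $\r^d$} if its generic frameworks are determined up to congruence by their edge lengths. We use three known facts.

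\begin{itemize}
\item[(G1)] If $G$ is globally rigid, then every generic $G(p)$ has a self-stress with $\dim\ker L(\omega)=d+1$ (Gortler, Healy, Thurston~\cite{GHT}).
\item[(G2)] If $G$ is globally rigid, then it is $(d+1)$-connected, and every generic $G(p)$ is infinitesimally rigid and stays so when any edge is deleted (Hendrickson~\cite{Hen}). In particular $G(p)$ has a nowhere zero self-stress.
\item[(G3)] Every $d(d+1)$-connected graph is globally rigid (Vill\'anyi~\cite{Vil}).
\end{itemize}

\subsection{Formulation of the results}
The class $\ER$ consists of the problems that reduce in polynomial time to the solvability of a system of polynomial equations and inequalities over $\r$. It contains NP.

\begin{theorem}\label{hard}
For every fixed $d\ge 3$, deciding whether a tensegrity graph is weakly rigid in $\r^d$ is $\ER$-complete. This remains true if the input includes an infinitesimally rigid bar framework on the underlying graph, with integer coordinates.

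For signed graphs, it is $\ER$-hard to decide whether some generic framework in $\r^d$ has a proper self-stress.
\end{theorem}

\begin{definition}
A graph is {\it rooted} if a list $B=(b_0,\ldots,b_d)$ of distinct vertices is chosen. A rooted signed graph $H$ is a {\it rooted minor} of a rooted tensegrity graph $T$ if there are pairwise disjoint connected vertex sets $V_x$ of $T$, one for each vertex $x$ of $H$, such that

--- if $x$ is the $i$-th root of $H$, then $V_x$ consists of the $i$-th root of $T$ alone;

--- for each edge $xy$ of $H$, some edge between $V_x$ and $V_y$ is a bar or has the sign of $xy$.
\end{definition}

\begin{theorem}\label{finite}
For every $d$ there is a finite list $\mathcal H_d$ of rooted signed graphs with the following property. Let $T$ be a tensegrity graph on a graph that is globally rigid in $\r^d$, and choose its roots arbitrarily. Then $T$ is weakly rigid in $\r^d$ if and only if some member of $\mathcal H_d$ is a rooted minor of $T$.

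For fixed $d$ this condition can be tested in polynomial time.
\end{theorem}

The proof shows that $\mathcal H_d$ exists but does not compute it. The next theorem is explicit.

\begin{theorem}\label{many}
Every $12(d+1)^2$-connected tensegrity graph with more than $2d^2$ cables and more than $2d^2$ struts is weakly rigid in $\r^d$.
\end{theorem}

\begin{remark}
Both quadratic bounds have the optimal order. There are $(d(d+1)-1)$-connected graphs that are not rigid even as bar frameworks~\cite{LY}. Further, let the struts form a copy of $K_d$ and let all other edges be cables. The convex hull of a generic configuration has at least $d+1$ vertices. One of them meets only cables, so it cannot be in equilibrium.
\end{remark}

\section{Networks of cells and their self-stresses}

In Subsection~2.1 we define networks. In Subsection~2.2 we show that their self-stresses split into independent contributions of the cells. In Subsection~2.3 we make a network rigid without creating new self-stresses.

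\subsection{Cells and wires}

\begin{definition}
A {\it cell} is a copy of $K_{d+2,d+2}$ with sides $u_1,\ldots,u_{d+2}$ and $v_1,\ldots,v_{d+2}$. We call the edge $u_iv_j$ the {\it entry} $(i,j)$. A {\it load} on a cell is an assignment of weights $\alpha_i\beta_j$ to the entries, where $\alpha,\beta\in\r^{d+2}$ and
$$
\sum_i\alpha_i=\sum_j\beta_j=0.
$$
\end{definition}

\begin{definition}
Take a collection of pairwise disjoint cells, called {\it main cells}.
\begin{itemize}
\item A {\it wire} from an entry $e$ of one main cell to an entry $f$ of another is a sequence of new cells $c_1,\ldots,c_k$, where $k\in\{N,N+1\}$. The entry $(1,1)$ of $c_1$ is identified with $e$. For $i<k$ the entry $(2,2)$ of $c_i$ is identified with the entry $(1,1)$ of $c_{i+1}$. The entry $(2,2)$ of $c_k$ is identified with $f$. Edges are identified together with their ends, $u$-end with $u$-end.
\item The $k+1$ identified edges are the {\it hinges} of the wire. They are pairwise disjoint.
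\item A {\it network} is a graph obtained from the main cells by attaching wires. We require that only entries $(i,j)$ with $i,j\le 3$ of main cells are hinges, and that each of them is used by at most one wire.
\end{itemize}
\end{definition}

Every hinge lies in exactly two cells, and every other edge lies in exactly one. The vertices $u_{d+2}$ and $v_{d+2}$ of a cell belong to no other cell.

Write $\hat p_v=(p_v,1)\in\r^{d+1}$.

\begin{definition}
A configuration $p$ of a network is {\it regular} if

(R1) any $d+1$ vertices on one side of a cell are affinely independent;

(R2) for each cell, its $2d+4$ matrices $\hat p_v\hat p_v^{\,T}$ are linearly independent;

(R3) for each wire, the bivectors $\hat p_a\wedge\hat p_b$ of its hinges $ab$ span $\Lambda^2\r^{d+1}$.
\end{definition}

Generic configurations are regular. For (R2), the matrices $\hat p\hat p^{\,T}$ with $p\in\r^d$ span a space of dimension $\binom{d+2}{2}$, and this is at least $2d+4$ because $d\ge3$. For (R3), a wire has at least $N=\dim\Lambda^2\r^{d+1}$ disjoint hinges.

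\subsection{Splitting of self-stresses}
The first lemma is a case of the theorem of Bolker and Roth~\cite{BR}.

\begin{lemma}\label{cell}
Let $p$ be regular, and let $\alpha$ and $\beta$ be non-zero affine dependencies of the two sides of a cell. Then the self-stresses of this cell are the multiples of the load $(\alpha_i\beta_j)$, which is nowhere zero.
\end{lemma}

\begin{proof}
By (R1), $\alpha$ and $\beta$ are unique up to scale and nowhere zero. Let $r_i$ and $s_j$ be the row and column sums of a matrix of weights $(\omega_{ij})$. The equilibrium conditions read
$$
\sum_j\omega_{ij}\hat p_{v_j}=r_i\hat p_{u_i},\qquad \sum_i\omega_{ij}\hat p_{u_i}=s_j\hat p_{v_j}.
$$
The load $(\alpha_i\beta_j)$ satisfies them. Conversely, they imply
$$
\sum_i r_i\hat p_{u_i}\hat p_{u_i}^{\,T}=\sum_{i,j}\omega_{ij}\hat p_{v_j}\hat p_{u_i}^{\,T}=\sum_j s_j\hat p_{v_j}\hat p_{v_j}^{\,T}.
$$
By (R2) all $r_i$ and $s_j$ vanish. So every row of $(\omega_{ij})$ is a multiple of $\beta$ and every column is a multiple of $\alpha$.
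\end{proof}

\begin{proposition}\label{split}
At a regular configuration, the space of self-stresses of a network is the direct sum of the one-dimensional spaces of self-stresses of its cells.
\end{proposition}

\begin{proof}
The sum is direct, since each cell has an edge that lies in no other cell.

Let $\omega$ be a self-stress. Write $\omega=\sum_c\omega^c$, where $\omega^c$ is supported on the cell $c$ and the weight of each hinge is divided arbitrarily between its two cells. Put
$$
F^c_v=\sum_w\omega^c_{vw}\,\hat p_v\wedge\hat p_w .
$$
The weights $\omega^c$ are in equilibrium at $v$ if and only if $F^c_v=0$. We have $\sum_cF^c_v=0$ for every vertex $v$, because $\omega$ is a self-stress. We also have $\sum_vF_v^c=0$ for every cell $c$, by antisymmetry.

Consider a wire $c_1,\ldots,c_k$ with consecutive hinges $a_0b_0,\ldots,a_kb_k$. The vertices of $c_i$ outside its two hinges lie in no other cell, so $F^{c_i}_v=0$ for them. For $0<i<k$ the vertices $a_i$ and $b_i$ lie only in $c_i$ and $c_{i+1}$. It follows that there is a single bivector $\Phi$ such that
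$$
F^{c_i}_{a_{i-1}}+F^{c_i}_{b_{i-1}}=\Phi=-F^{c_i}_{a_i}-F^{c_i}_{b_i}\qquad(i=1,\ldots,k).
$$
Since $F^c_v$ is divisible by $\hat p_v$, we get $\Phi\wedge\hat p_{a_i}\wedge\hat p_{b_i}=0$ for $i=0,\ldots,k$. By (R3) the product of $\Phi$ with every bivector vanishes. As $d+1\ge4$, this forces $\Phi=0$.

So, for a wire cell $c$ and its hinge $ab$, the bivector $F^c_a=-F^c_b$ is divisible by both $\hat p_a$ and $\hat p_b$. These vectors are independent by (R2). Hence $F^c_a=t\,\hat p_a\wedge\hat p_b$ for some $t$. Transfer the weight $t$ on $ab$ from $c$ to the other cell containing $ab$. After that $F^c_a=F^c_b=0$. If the other cell is also a wire cell, its bivectors at $a$ and $b$ vanish as well, by the equilibrium of $\omega$.

Once this is done at every hinge, $\omega^c$ is a self-stress for every wire cell $c$. The rest of $\omega$ is a self-stress supported on the main cells. These are disjoint, so it restricts to a self-stress of each of them.
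\end{proof}

The loads of the cells can be prescribed independently of each other.

\begin{proposition}\label{free}
Give each cell of a network a nowhere zero load. Then there are loads arbitrarily close to the given ones whose sum is a self-stress of a generic framework.
\end{proposition}

\begin{proof}
Place generically all vertices other than the vertices $u_{d+2}$ and $v_{d+2}$ of the cells. In each cell place these two vertices so that $\sum\alpha_i\hat p_{u_i}=0$ and $\sum\beta_j\hat p_{v_j}=0$. This is possible because $\alpha_{d+2}\beta_{d+2}\ne0$, the coefficients sum to zero, and the two vertices lie in no other cell. Then each load is a self-stress of its cell.

The first $d+1$ points on each side are affinely independent. So the affine dependency of a side, normalized by its last coefficient, depends continuously on the configuration. It remains to move to a nearby generic configuration.
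\end{proof}

\subsection{Rigid completion}

\begin{proposition}\label{complete}
Given a network $G$, one can construct in polynomial time a graph $G^+\supset G$ on the same vertices and an integer configuration $p$ such that

$($i$)$ $G^+(p)$ is infinitesimally rigid;

$($ii$)$ at a generic configuration, every self-stress of $G^+$ is supported on $G$.
\end{proposition}

\begin{proof}
Each instance of (R1)--(R3) follows from the non-vanishing of a non-zero polynomial in the coordinates of boundedly many vertices. Up to renaming variables, these polynomials belong to a finite set depending only on $d$. Assign values to the coordinates one at a time. Each time choose the least positive integer that makes none of the polynomials vanish identically in the remaining variables. A polynomial excludes at most as many values as its degree. So we obtain a regular integer configuration $p$ in polynomial time.

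The points of $p$ affinely span $\r^d$, so the complete graph is infinitesimally rigid at $p$. Add edges to $G$ one by one, each increasing the rank of the rigidity matrix at $p$, until the rank is $dn-N$. This gives $G^+$ and proves (i).

By Proposition~\ref{split}, the space of self-stresses of $G^+(p)$ has dimension equal to the number of cells. The generic rank of $G^+$ is also $dn-N$, so the generic space of self-stresses has the same dimension. It contains the self-stresses of the cells, and hence it is spanned by them.
\end{proof}

\section{Encoding polynomial inequalities by cables and struts}

In Subsection~3.1 we bring systems of inequalities to a normal form. In Subsection~3.2 we turn this normal form into a signed network. Theorem~\ref{hard} is proved in Subsection~3.3.

\subsection{Ratio systems}

\begin{definition}
The unknowns of a {\it ratio system} are triples $(a_1,a_2,a_3)$ of positive real numbers.
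\begin{itemize}
\item Each triple is either {\it free}, or is required to satisfy $a_1+a_2<a_3$, or is required to satisfy $a_1+a_2>a_3$.
\item A {\it link} is an inequality $a_i/a_j>a'_k/a'_l$ between two different triples $a$ and $a'$, where $i\ne j$ and $k\ne l$.
\item The system consists of these requirements and of a set of links, with each triple occurring in at most three links.
\end{itemize}
\end{definition}

\begin{lemma}\label{ratio}
Solvability of ratio systems is $\ER$-hard.
\end{lemma}

\begin{proof}
We use the theorem of Mn\"ev and Shor~\cite{Mn,Sh}, see also~\cite{Mat}: it is $\ER$-complete to decide whether there are points in the plane with a prescribed non-zero orientation for every triple. After a translation all coordinates are positive. The conditions then have the form $P>Q$, where each of $P$ and $Q$ is a sum of three products of two positive variables. All new variables below are positive too.

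The inequality $P>Q$ holds if and only if $P>w>Q$ for some $w$. If $P=x_1y_1+x_2y_2+x_3y_3$, then $P>w$ is equivalent to the solvability of
$$
t_i<x_iy_i\quad(i=1,2,3),\qquad t<t_1+t_2,\qquad w<t+t_3 .
$$
Further, $z<x+y$ is equivalent to the solvability of
$$
uz<x,\qquad vz<y,\qquad u+v>1 .
$$
Both equivalences remain true when all inequalities are reversed. So we may assume that every constraint has one of the forms
$$
xy<z,\qquad xy>z,\qquad x+y<1,\qquad x+y>1 .
$$

Give each constraint its own triple. The constraint $xy<z$ is equivalent to the existence of a free triple with
$$
x<a_1/a_2,\qquad y<a_2/a_3,\qquad z>a_1/a_3 .
$$
The constraint $x+y<1$ is equivalent to the existence of a triple with $a_1+a_2<a_3$ and
$$
x<a_1/a_3,\qquad y<a_2/a_3 .
$$
The other two forms are obtained by reversing all inequalities.

Now a variable $x$ occurs only in inequalities $x>\rho_1,\ldots,x>\rho_r$ and $x<\rho_{r+1},\ldots,x<\rho_s$, where the $\rho_i$ are ratios from the triples of constraints. Replace $x$ in the $i$-th of these inequalities by a copy $x^{(i)}$, and require
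$$
x^{(1)}<x^{(2)}<\dots<x^{(s)}.
$$
Solvability is unchanged. Given $x$, take all copies close to it. Given the copies, take $x=x^{(r)}$, or $x=x^{(1)}$ if $r=0$.

Finally, write each copy as the ratio $a_1/a_2$ of its own free triple. Every triple occurs in at most three links.
\end{proof}

\subsection{Construction of the signed network}\label{construction}
A {\it pattern} on a cell is a prescription of signs for the vectors $\alpha$ and $\beta$ of a load. It gives the entry $(i,j)$ the product of the two corresponding signs. A load {\it follows} the pattern if all its weights are non-zero and have these signs. In that case $\alpha$ and $\beta$ have the prescribed signs, possibly after both are negated.

\vspace{2mm}

\noindent{\bf Data.} A ratio system.

\vspace{1mm}

\noindent{\it Step 1.} For each triple take a main cell. The signs of $\beta$ are $(+,+,+,-,\ldots,-)$. The signs of $\alpha$ are
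$$
\begin{array}{ll}
(+,+,+,-,\ldots,-)&\hbox{for a free triple};\\
(+,+,-,+,\ldots,+)&\hbox{for a triple with }a_1+a_2<a_3;\\
(+,+,-,-,\ldots,-)&\hbox{for a triple with }a_1+a_2>a_3.
\end{array}
$$
The condition $\sum\alpha_i=0$ can be met with these signs exactly when $(|\alpha_1|,|\alpha_2|,|\alpha_3|)$ satisfies the requirement on the triple. The positive numbers $\beta_1,\beta_2,\beta_3$ are unrestricted. Assign different columns from $\{1,2,3\}$ to the links in which the triple occurs.

\vspace{1mm}

\noindent{\it Step 2.} Consider a link $a_i/a_j>a'_k/a'_l$. Let $c$ and $c'$ be the cells of $a$ and $a'$, and let $s$ and $s'$ be the columns assigned to the link in them. Attach a wire from the entry $(i,s)$ of $c$ to the entry $(k,s')$ of $c'$. Attach a second wire from the entry $(l,s')$ of $c'$ to the entry $(j,s)$ of $c$. The number of cells in a wire is chosen odd if its two end entries have the same sign, and even otherwise.

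\vspace{1mm}

\noindent{\it Step 3.} In a wire cell the signs of $\alpha$ are $(+,-,\ldots,-)$, and the signs of $\beta$ are $\pm(+,-,\ldots,-)$. Thus the entries $(1,1)$ and $(2,2)$ have the same sign. Choose the signs $\pm$ so that every hinge has opposite signs in its two cells. This is possible by the choice of parity in Step~2.

\vspace{1mm}

\noindent{\it Step 4.} Give each edge that is not a hinge the sign it has in its cell. Give each hinge the sign it has in the cell that precedes it along the wire. For the first hinge this is the main cell where the wire starts.

\vspace{1mm}

\noindent{\bf Output.} A signed graph $T$ on a network.

\begin{proposition}\label{equiv}
The ratio system is solvable if and only if some generic framework of $T$ has a proper self-stress.
\end{proposition}

\begin{proof}
First consider a wire cell. If a load follows its pattern, then
$$
|\alpha_1|=|\alpha_2|+\dots+|\alpha_{d+2}|,\qquad |\beta_1|=|\beta_2|+\dots+|\beta_{d+2}|.
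$$
Hence $|\alpha_1\beta_1|>|\alpha_2\beta_2|>0$. Conversely, any two positive numbers $x>y$ occur as $|\alpha_1\beta_1|$ and $|\alpha_2\beta_2|$ for such a load.

Next suppose that the loads of all cells follow their patterns. Their sum has the correct sign on a hinge if and only if the contribution of the preceding cell is the larger one in absolute value. So, if the sum is proper, the absolute values of the contributions decrease strictly along each wire. For the two wires of Step~2, with loads $(\alpha,\beta)$ on $c$ and $(\alpha',\beta')$ on $c'$, this gives
\begin{equation}\label{two}
|\alpha_i\beta_s|>|\alpha'_k\beta'_{s'}|,\qquad |\alpha'_l\beta'_{s'}|>|\alpha_j\beta_s| .
\end{equation}
Conversely, if~\eqref{two} holds, then we can insert strictly decreasing intermediate values along both wires. We obtain loads on their cells for which all their hinges have the correct signs.

\vspace{1mm}

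\noindent{\it From a self-stress to a solution.} By Proposition~\ref{split} and Lemma~\ref{cell}, a proper self-stress of a generic framework is a sum of loads. The last row and the last column of a cell contain no hinges, so its load has the signs of the pattern there. A load has rank at most one, so it follows the pattern everywhere. Put $a_i=|\alpha_i|$ in each main cell. The requirements on the triples hold by Step~1. Multiplying the inequalities~\eqref{two} gives $a_ia'_l>a_ja'_k$, which is the link.

\vspace{1mm}

\noindent{\it From a solution to a self-stress.} In each main cell choose $\alpha$ with the prescribed signs, with sum zero, and with $|\alpha_i|=a_i$ for $i\le3$. For each link choose positive $\beta_s$ and $\beta'_{s'}$ with
$$
\frac{a'_k}{a_i}<\frac{\beta_s}{\beta'_{s'}}<\frac{a'_l}{a_j}.
$$
The link says that this interval is non-empty. Different links use different columns, so the choices are independent. Complete the vectors $\beta$ with the prescribed signs and with sum zero. Then~\eqref{two} holds for all links, and we obtain nowhere zero loads on all cells whose sum is proper. Properness is an open condition, so Proposition~\ref{free} finishes the proof.
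\end{proof}

\subsection{Proof of Theorem~\ref{hard}}
Weak rigidity belongs to $\ER$. Indeed, it asks for $p$ and a proper $\omega$ satisfying the equilibrium equations, together with real matrices $U,W$ such that $URW$ is the identity matrix of size $dn-N$, where $R$ is the rigidity matrix at $p$.

Given a ratio system, construct $T$ as in Subsection~\ref{construction}. This takes polynomial time. Lemma~\ref{ratio} and Proposition~\ref{equiv} prove the statement about signed graphs.

Now apply Proposition~\ref{complete} and declare the added edges to be bars. We obtain a tensegrity graph $T^+$ and an infinitesimally rigid integer framework on its underlying graph. Generic frameworks of $T^+$ are infinitesimally rigid as bar frameworks, and they have the same self-stresses as those of $T$. So $T^+$ is weakly rigid if and only if the ratio system is solvable.
\qed

\begin{remark}
The construction does not apply in the plane, where (R2) cannot hold and the product of any two bivectors vanishes. The next two sections do not use the assumption $d\ge3$.
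\end{remark}

\section{Anchored stresses}

In this section we replace genericity by a much weaker condition, which involves only $d+1$ vertices and their neighbours. Subsection~4.1 shows that the weights satisfying it form an irreducible manifold. Subsection~4.2 shows that it survives the operations that build a graph from a rooted minor.

\subsection{The manifold of anchored weights}
Let $G$ have roots $B=(b_0,\ldots,b_d)$ and put $I=V\setminus B$. Let $\Gamma_i$ consist of $b_i$ and its neighbours.

\begin{definition}
Let $M$ be a complex symmetric matrix indexed by $V$, with $M_{vw}=0$ for all distinct non-adjacent $v,w$. We call $M$ {\it anchored} if $\dim\ker M=d+1$ and no non-zero vector of $\ker M$ vanishes on all of $B$ or on all of some $\Gamma_i$. We call $\omega\in\mathbb C^E$ {\it anchored} if $L(\omega)$ is anchored, and denote the set of such $\omega$ by $A(G)$.
\end{definition}

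Suppose that the block $M_{II}$ is invertible. Define functions $x_0,\ldots,x_d$ on $V$ by
$$
x_i(b_j)=\delta_{ij},\qquad x_i|_I=-M_{II}^{-1}M_{Ib_i}.
$$
Then $Mx_i$ vanishes on $I$. The Schur complement of $M_{II}$ in $M$ is the symmetric matrix $S$ with
$$
S_{ji}=(Mx_i)(b_j)=x_j^TMx_i .
$$
If $S=0$, then $x_0,\ldots,x_d$ is a basis of $\ker M$. Conversely, if $M$ is anchored, then its columns in $B$ are combinations of its columns in $I$, and the same holds for rows. So $M_{II}$ has rank $n-d-1$ and $S=0$.

For $M=L(\omega)$ we have $\sum x_i=1$, so $S$ lies in the $N$-dimensional space of symmetric matrices with zero row sums. We put $p(\omega)=(x_1,\ldots,x_d)$. If $\omega$ is anchored, then $B$ and every $\Gamma_i$ affinely span the whole space in this configuration.

\begin{lemma}\label{irr}
The variety $A(G)$ is empty or irreducible.
\end{lemma}

\begin{proof}
We first treat anchored matrices, with no condition on the row sums. We choose the block $M_{II}$, and then, for $k=0,\ldots,d$, the $k$-th {\it column}, by which we mean the entries $M_{b_kw}$ with $w\in I\cup\{b_0,\ldots,b_k\}$. The function $x_k$ depends only on $M_{II}$ and the $k$-th column.

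Let $Y_{-1}$ be the set of admissible invertible blocks $M_{II}$. It is open in a linear space. Let $Y_k$ be the set of choices of $M_{II}$ and of the columns $0,\ldots,k$ such that for every $j\le k$

--- the functions $x_0,\ldots,x_{j-1}$ are linearly independent on $\Gamma_j$;

--- $S_{ji}=0$ for all $i\le j$.

For $j=k$ the first condition defines a Zariski open subset of $Y_{k-1}$. The functions $x_0,\ldots,x_{k-1}$ vanish at $b_k,\ldots,b_d$. So over this open subset the equations
$$
S_{ki}=\sum_{w\in\Gamma_k}M_{b_kw}\,x_i(w)=0\qquad(i<k)
$$
are $k$ independent linear equations on the off-diagonal entries of the $k$-th column. The equation $S_{kk}=0$ then determines the diagonal entry. Thus $Y_k$ is isomorphic to a vector bundle over an open subset of $Y_{k-1}$. By induction $Y_d$ is empty or irreducible. The anchored matrices form an open subset of $Y_d$.

Now consider the pairs $(M,y)$, where $M$ is anchored and $y\in\ker M$ is nowhere zero. They form an open subset of a vector bundle over the anchored matrices. The matrix ${\rm diag}(y)\,M\,{\rm diag}(y)$ is anchored and has zero row sums, so it equals $L(\omega)$ for a unique $\omega\in A(G)$. Taking $y=1$ shows that every point of $A(G)$ arises in this way. So $A(G)$ is the image of an empty or irreducible variety.
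\end{proof}

The argument with a quadric in the next proof comes from~\cite{CGT1}.

\begin{lemma}\label{smooth}
At every point of $A(G)$ the differential of the map $\omega\mapsto S$ has rank $N$. Hence $A(G)$ is a complex manifold of dimension $|E|-N$, and its real points form a real manifold of the same dimension.
\end{lemma}

\begin{proof}
Put $p=p(\omega)$. The matrix $S$ is determined by its block with indices $1,\ldots,d$. We differentiate $S_{ji}=x_j^TL(\omega)x_i$ at a point where $L(\omega)x_i=0$ for all $i$. The differential of this block is
$$
\delta\mapsto\sum_{vw\in E}\delta_{vw}(p_v-p_w)(p_v-p_w)^T .
$$
If it is not surjective, then some non-zero quadratic form $Q$ satisfies $Q(p_v-p_w)=0$ for all edges $vw$.

Write $Q(\cdot,\cdot)$ for the polar form. On every edge we have
$$
Q(p_v)-Q(p_w)=2Q(p_v,p_v-p_w).
$$
By equilibrium, the function $v\mapsto Q(p_v)$ lies in $\ker L(\omega)$. So it equals $\ell(p_v)$ for an affine function $\ell$, and $q=Q-\ell$ vanishes at all points $p_v$.

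The restriction of $q$ to the line of an edge is affine and vanishes at both ends. Hence the derivative of $q$ at $p_v$ in the direction $p_w-p_v$ is zero for every edge $vw$. Since $\Gamma_i$ spans, the gradient of $q$ vanishes at $p_{b_i}$. This gradient is an affine function of the point, and $B$ spans. So the gradient vanishes identically and $Q=0$, a contradiction.

The last assertion follows from the implicit function theorem, since near $\omega$ the set $A(G)$ is given by $S=0$.
\end{proof}

\subsection{Operations on signed graphs}

\begin{definition}
A rooted signed graph is {\it anchorable} if it has real weights that are anchored and proper.
\end{definition}

\begin{proposition}\label{ops}
Let $H$ be anchorable, and let $H'$ have the same roots and be obtained from $H$ by one of the following operations.

$($a$)$ Add an edge of either sign.

$($b$)$ Split a non-root vertex into two vertices joined by an edge of either sign, distributing its edges between them arbitrarily.

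$($c$)$ Attach a new vertex by one edge of either sign.

$($d$)$ Subdivide an edge, so that one half keeps its sign and the other half gets either sign.

\noindent Then $H'$ is anchorable.
\end{proposition}

\begin{proof}
Let $\omega^0$ be real anchored proper weights on $H$. In cases (a) and (b) we let the weights $\omega$ of the old edges vary near $\omega^0$, and introduce a small real parameter $t$.

In case (a) give the new edge the weight $t$. The Schur complement $S(\omega,t)$ and the functions $x_i$ of $H'$ are smooth near $(\omega^0,0)$. At $t=0$ they coincide with those of $H$.

In case (b) give the new edge $uv$ the weight $1/t$. Write a function on $V(H')$ as $y+s\mathbf 1_u$, where $y$ takes equal values at $u$ and $v$ and is regarded as a function on $V(H)$. The quadratic form of $H'$ becomes
$$
y^TL_H(\omega)y+2s\,g(y)+(c+1/t)s^2,
$$
where the linear form $g$ and the number $c$ depend linearly on $\omega$. Since $u$ is not a root, we may eliminate $s$ first when computing the Schur complement. We get $s=-tg(y)/(1+ct)$ and the form
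$$
y^TL_H(\omega)y-\frac{t\,g(y)^2}{1+ct}.
$$
So again $S(\omega,t)$ and the $x_i$ extend smoothly to $t=0$, where they coincide with those of $H$. At $t=0$ both $u$ and $v$ take the position of the split vertex.

In both cases Lemma~\ref{smooth} and the implicit function theorem give real weights $\omega(t)\to\omega^0$ with $S(\omega(t),t)=0$. Choose a small $t\ne0$ with the sign of the new edge. The resulting weights are proper. As $t\to0$, the positions of the vertices in each $\Gamma_i$ tend to a set containing the old positions of $\Gamma_i$. So $\Gamma_i$ still spans, and the weights are anchored.

In case (c) give the new edge any weight of the required sign. Every kernel vector extends uniquely, by copying its value to the new vertex.

In case (d) replace the weight $w$ by weights $w',w''$ with
$$
\frac1{w'}+\frac1{w''}=\frac1w .
$$
We may choose $w''$ of either sign with $|w''|>|w|$, and then $w'$ has the sign of $w$. Eliminating the new vertex returns the old matrix, so every kernel vector extends uniquely. The new point is an affine combination of the two ends with both coefficients non-zero. Therefore the affine spans of the sets $\Gamma_i$ do not change.
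\end{proof}

\section{Tensegrities on globally rigid graphs}

In Subsection~5.1 we show that anchored weights detect weak rigidity of globally rigid graphs. In Subsections~5.2 and~5.3 we deduce the two remaining theorems.

\subsection{A criterion for weak rigidity}

\begin{proposition}\label{criterion}
Let $T$ be a tensegrity graph on a globally rigid graph $G$, with arbitrary roots. Then $T$ is weakly rigid if and only if its bars can be given signs so that the resulting signed graph is anchorable.
\end{proposition}

\begin{proof}
Let $p$ be generic. By (G1) and (G2), the self-stresses of $G(p)$ that are nowhere zero and satisfy $\dim\ker L(\omega)=d+1$ form a non-empty Zariski open subset of the linear space of all self-stresses. They are anchored, because $B$ and all $\Gamma_i$ have at least $d+1$ vertices and $p$ is generic. For each of them $p(\omega)$ is an invertible affine image of $p$. So the Zariski open set
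$$
U=\{\omega\in A(G):\ \hbox{the rigidity matrix at }p(\omega)\hbox{ has rank }dn-N\}
$$
is non-empty.

If $T$ is weakly rigid, choose a generic $p$ with a proper self-stress. By the above, a small perturbation of this self-stress is proper, nowhere zero and anchored. Give the bars the signs of its weights.

Conversely, let $\omega^0$ be real, anchored and proper for some signing of the bars. By Lemma~\ref{irr}, the set $A(G)\setminus U$ is a subvariety of complex dimension less than $|E|-N$. So its real points have real dimension less than $|E|-N$. By Lemma~\ref{smooth} there is a real point $\omega\in U$ arbitrarily close to $\omega^0$. It is a proper self-stress of the infinitesimally rigid real framework $G(p(\omega))$.
\end{proof}

\subsection{Proof of Theorem~\ref{finite}}
We use two theorems of N.~Robertson and P.D.~Seymour.

\begin{itemize}
\item[(RS1)] Consider an infinite sequence of finite graphs, with loops and multiple edges allowed, whose edges are labelled by elements of a fixed finite set. Then some member is a minor of a later member, in such a way that each edge is represented by an edge with the same label~\cite{RS20,RS23}.
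\item[(RS2)] Given a graph and vertex sets $Z_1,\ldots,Z_r$ of bounded total size, one can decide in polynomial time whether there are disjoint connected subgraphs containing $Z_1,\ldots,Z_r$ respectively~\cite{RS13}.
\end{itemize}

\noindent{\it Finiteness.}
We claim that in any infinite sequence of rooted signed graphs some member is a rooted minor of a later one. After passing to a subsequence, all members induce the same signed graph on their roots. Delete the roots, and replace each edge $b_iv$ with $v\notin B$ by a loop at $v$ labelled by $i$ and the sign of the edge. Label all other edges by their signs. Apply (RS1) to the resulting graphs. Restoring the roots turns the labelled minor into a rooted minor, which proves the claim.

It follows that, up to isomorphism, only finitely many anchorable rooted signed graphs are minimal among anchorable ones in the rooted minor order. Let $\mathcal H_d$ be the list of these.

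\vspace{1mm}

\noindent{\it Necessity.}
If $T$ is weakly rigid, then by Proposition~\ref{criterion} some signing of $T$ is anchorable. This signing has a member of $\mathcal H_d$ as a rooted minor, and therefore so does $T$.

\vspace{1mm}

\noindent{\it Sufficiency.}
Let $H\in\mathcal H_d$ be a rooted minor of $T$. Give the bars that represent edges of $H$ the signs of those edges, and sign the other bars arbitrarily. Take a spanning tree in each set $V_x$, together with the edges representing $H$. This subgraph is obtained from $H$ by operations~(b) of Proposition~\ref{ops}, since the sets $V_x$ of the roots are single vertices. As $G$ is connected, the remaining vertices can be added by operations~(c), and then the remaining edges by operations~(a). So the signing is anchorable, and $T$ is weakly rigid by Proposition~\ref{criterion}.

\vspace{1mm}

\noindent{\it The algorithm.}
For each $H\in\mathcal H_d$, run through all choices of the edges of $T$ representing the edges of $H$, of their orientations, and of one vertex in each $V_x$. There are polynomially many choices. Each prescribes boundedly many vertices that must lie in each $V_x$. Check the signs and the conditions at the roots directly, and apply (RS2) to $G-B$.
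\qed

\subsection{Proof of Theorem~\ref{many}}
Put $\kappa=12(d+1)^2$. By (G3) the underlying graph $G$ is globally rigid. It suffices to prove the theorem after turning all bars into cables. Interchanging cables and struts preserves weak rigidity, so we may also assume that at least half of the edges are cables.

We shall find a subdivision of the graph of Example~\ref{simplex} in which every path contains an edge of the sign prescribed there.

\vspace{1mm}

\noindent{\it Choice of struts.}
A graph with maximum degree at most $d$ and with no matching of size $d+1$ has at most $2d^2$ edges. So the struts contain a star or a matching with $d+1$ edges. Denote these struts by $y_ib_i$, $i=0,\ldots,d$. In the case of a star, all $y_i$ are equal to its center $z$. In the case of a matching, let $z$ be any further vertex. We have used at most $2d+3$ vertices.

\vspace{1mm}

\noindent{\it Choice of cables.}
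There are at least $\kappa n/4$ cables, so some subgraph of cables has minimum degree at least $\kappa/4$. It has a matching of size at least
$$
\kappa/8\ge N+2d+3 .
$$
Hence there are $N$ disjoint cables $s_{ij}t_{ij}$, $0\le i<j\le d$, avoiding the vertices already used. Let $Z$ be the set of all chosen vertices. Then $|Z|\le 2N+2d+3\le2(d+1)^2$.

\vspace{1mm}

\noindent{\it Choice of paths.}
We need paths from $b_i$ to $s_{ij}$ and from $t_{ij}$ to $b_j$ for all $i<j$. In the case of a matching we also need paths from $z$ to every $y_i$. Their number $\ell$ is at most $2N+d+1=(d+1)^2$. Since $\kappa\ge|Z|+2\ell$, we can choose for each of the $2\ell$ ends a neighbour outside $Z$, with all these neighbours distinct.

The graph $G-Z$ is $10\ell$-connected. By a theorem of R.~Thomas and P.~Wollan~\cite{TW}, in such a graph any $\ell$ pairs of $2\ell$ distinct vertices can be joined by disjoint paths. This gives the required paths, with pairwise disjoint interiors outside $Z$.

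\vspace{1mm}

We have obtained a subdivision of $K_{d+2}$ with branch vertices $z,b_0,\ldots,b_d$. Each path from $z$ to $b_i$ contains a strut, and each path from $b_i$ to $b_j$ contains a cable. Take $b_0,\ldots,b_d$ as roots. The weights of Example~\ref{simplex} are anchored, since their matrix has rank one and its kernel consists of the affine functions on that configuration. Operations~(d) of Proposition~\ref{ops} show that the subdivision is anchorable. Operations~(c) and~(a) show that the whole signed graph is anchorable. Proposition~\ref{criterion} completes the proof.
\qed

\section{A conjecture on the interlacing of cables and struts}

Let $T$ be a connected signed graph with sets of cables and struts $E_+$ and $E_-$. Denote by $r$ the rank function of the cycle matroid, and put
$$
\lambda(T)=r(E_+)+r(E_-)-(n-1).
$$

If $T$ is weakly rigid in $\r^d$, then $\lambda(T)\ge d$. To see this, take a proper self-stress of a generic framework and write $L(\omega)=L_+-L_-$, where $L_\pm$ are the positive semidefinite contributions of the cables and of the struts. The map $x\mapsto L_+x=L_-x$ sends $\ker L(\omega)$ into the intersection of the images of $L_+$ and $L_-$. This intersection has dimension $\lambda(T)$, and only the constants are sent to zero.

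We expect that a large value of $\lambda$ can replace the high connectivity in Theorem~\ref{many}.

\begin{conjecture}
For every $d\ge3$ there is a number $k(d)$ such that every signed graph $T$ on a graph that is globally rigid in $\r^d$, with $\lambda(T)\ge k(d)$, is weakly rigid in $\r^d$.
\end{conjecture}

The proof of Theorem~\ref{finite} gives no bound on the size of the graphs in $\mathcal H_d$. This leaves the following problem.

\begin{problem}
Find a computable bound on the size of the members of $\mathcal H_d$, and determine $\mathcal H_3$.
\end{problem}

\end{document}
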